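\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\renewcommand{\baselinestretch}{1.15}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newenvironment{proof}{\noindent{\em Proof:}}{\hfill $\rule{2mm}{2mm}$\vspace{3mm}\par}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

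\begin{document}

\title{\bf Self-correction with long range interactions\\ of bounded strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that self-correcting quantum memories exist in one and two dimensions, for interactions which have bounded
strength per site and decay algebraically. Given $d\in\{1,2\}$ and $s,\theta>0$ with $s+\theta<d/2$, we construct commuting
qubit Hamiltonians on cubes of side $L$ in $\Z^d$, where the terms of diameter at least $r$ acting on any one site have total norm
$O(r^{-s})$. At a fixed low temperature they keep a qubit for a time $\exp(cL^\theta)$ under the Davies dynamics.
Their long terms act on many qubits, and we then prove that for commuting interactions this cannot be avoided.
If each term acts on a bounded number of sites, then in $d\leq 2$ the lifetime of a qubit is at most a constant times the free
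energy supplied by the encoder, however slowly the interaction decays. In particular, a thermally encoded qubit has a lifetime bounded
independently of the size of the lattice. The proof uses a random cluster decomposition of the Gibbs state to build a cloning channel,
whose error is controlled by the Dirichlet form of the bath.
\end{abstract}

\section{Introduction}

A quantum memory is called self-correcting if, left alone in a heat bath of fixed positive temperature, it keeps a qubit for a time
which diverges with its size (cf.~\cite{Br}). With finite range interactions this is possible in four dimensions \cite{DKLP,AHHH},
and by recent work of Balasubramanian, Davydova and Lin also in three \cite{BDL}. In one and two dimensions
there are no-go theorems. The energy barrier is bounded for stabilizer codes \cite{BT} and for commuting projector codes with
local topological order \cite{LP}. For the lifetime itself there is now a polynomial upper bound for all planar finite range Hamiltonians,
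and a linear one for the commuting ones (cf.~\cite[Sect.~1.2]{DM} and the references given there).

For classical memories, Dyson showed that the corresponding obstruction on the line disappears once summable long range interactions
are admitted \cite{Dy}. Whether long range interactions can likewise stabilize a qubit in low dimensions has been studied since
\cite{HCC,CRL} (cf.~\cite{LYPP,Br}). The proposals known to us have one of the following drawbacks.
\begin{itemize}
\item The models with a pair potential between anyons \cite{HCC,CRL} need a potential which is not summable.
\item The long range toric code of Gliozzi, Hughes and Kim \cite{GHK} contains Wilson loops of all sizes, and its total energy is extensive.
However, in the regime where it is argued to be self-correcting, the energy needed to flip one qubit diverges with the size of the lattice.
Where that energy is bounded, the authors find that the confinement of anyons is absent or thermally screened.
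\item One can fold a higher dimensional memory onto a line or a plane, but then the interaction does not decay at all.
\end{itemize}
The problem we address here is whether self-correction is possible in dimension $d\leq2$ when the interaction has
bounded strength and decays, i.e.\ when
\[
\sup_x\sum_{T\ni x,\ \diam T\geq r}\|h_T\|\;\leq\; F(r)\longrightarrow 0\qquad\hbox{as}\quad r\to\infty,
\]
where $h_T$ is the term acting on the set of sites $T$, and $F$ does not depend on the size of the lattice.

We will prove that it is possible, even on a line, with $F(r)=12(1+r)^{-s}$ for any $s<d/2$ and with a stretched exponential lifetime.
Our Hamiltonian is built on the concatenated Shor code \cite{Sh}. Hamiltonians for concatenated codes were considered before by
Bacon \cite{Ba}. What keeps the strength bounded here is that a logical operator of a block can be read reliably from a small random fraction of
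its qubits. The average of these readings can be given a large coupling constant, whilst any one qubit takes part in very few of them.
The use of weak couplings to majorities on many scales is reminiscent of Dyson's hierarchical model and of the example
of Bramson and Kalikow \cite{BK}.

The price is that the long terms act on many qubits, as they do in \cite{GHK}. Our second result is that for commuting interactions this price must be paid.
If every term acts on at most $k$ sites, then for any $F$ as above, the lifetime is at most a constant times the free energy of the encoded states.
For the thermal encodings used in \cite{AHHH}, and in our own example, this bounds the lifetime independently of the size of the lattice.
For arbitrary encodings the bound is proportional to the number of sites. This covers all commuting few-body power law interactions $|x-y|^{-\alpha}$
with $\alpha>d$, whereas the no-go theorems quoted above assume finite range.

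For the second result we start from an observation of Hastings \cite{Ha}, that a commuting Gibbs state is a mixture of
Gibbs states in which some of the terms have been switched off. As in \cite{BPT}, we then split the lattice into two parts and invoke the impossibility
of cloning. The new step is to enclose the surviving long terms in moats, so that they are disconnected from the planar geometry.
We also need all errors to be proportional to the Dirichlet form of the bath, with a constant independent of the volume.

The plan is the following. In Sect.~\ref{Model} we define the interactions, the bath and the storage fidelity.
In Sect.~\ref{Memory} we construct the memory and prove its stability (Theorem~\ref{Exist}).
In Sect.~\ref{Few} we construct the cloning channel and obtain the bound for few-body interactions (Theorem~\ref{NoGo}).
Four auxiliary lemmas are proven in the Appendix.

\section{The Memory Model}
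\label{Model}

\subsection{The lattice and its interactions.}

The following notation is used throughout.
\begin{itemize}
\item $\Lambda$ is a finite subset of $\Z^d$, $d\in\{1,2\}$, with the Euclidean distance. The closed ball with centre $v$ and radius $r$ is $U(v,r)$.
\item Each site carries the matrix algebra $M_q(\mathbb{C})$. For $S\subseteq\Lambda$, $\fA_S$ is the algebra of the sites in $S$, and $\fA:=\fA_\Lambda$.
We write $S^c:=\Lambda\backslash S$.
\item At each site $x$ we fix a selfadjoint basis $V_{x,1},\ldots,V_{x,q^2}$ of $\fA_{\{x\}}$, orthonormal w.r.t.\ the normalized trace.
For $q=2$ we take $\1$ and the Pauli matrices $X_x,Y_x,Z_x$.
\item For a positive definite $\mu\in\fA$ we put $\langle A,A'\rangle_\mu:=\Tr(\mu A^*A')$. Thus $\|A\|_\mu=\|A\mu^{1/2}\|_2$, where
$\|\cdot\|_2$ is the Hilbert--Schmidt norm. We also define
\[
\cI^\mu_x(A):=\sum_j\big\|[V_{x,j},A]\big\|_\mu^2 .
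\]
\item If $\Phi$ is a map on observables, then $\Phi_*$ is the dual map on density matrices.
\end{itemize}

\noindent{\bf Assumption:}
{\sl The Hamiltonian is $H=\sum_{\emptyset\neq T\subseteq\Lambda}h_T$, where the $h_T\in\fA_T$ are selfadjoint and commute with each other. Moreover
\begin{equation}
\label{decay}
\sum_{T\ni x,\ \diam T\geq r}\|h_T\|\leq F(r)\qquad\hbox{for all}\quad x\in\Lambda,\ r\geq0,
\end{equation}
where $F:[0,\infty)\to(0,\infty)$ is independent of $\Lambda$ and decreases to zero.}

\subsection{The heat bath and the storage fidelity.}

Fix $\beta\in(0,\infty)$ and let $\rho:=e^{-\beta H}/\Tr e^{-\beta H}$. For $V=V_{x,j}$ write
$e^{iuH}Ve^{-iuH}=\sum_\nu e^{iu\nu}V_\nu$. As the terms of $H$ commute, only those containing $x$ contribute, hence $|\nu|\leq2F(0)$.
The bath acts by the Davies generator \cite{Da},
\[
\cL(A):=i[H,A]+\sum_{V,\nu}g(\nu)\Big(V_\nu^*AV_\nu-\tfrac12\{V_\nu^*V_\nu,A\}\Big),
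\]
where $V$ ranges over all $V_{x,j}$, and $g:\R\to(0,\infty)$ is a fixed continuous function with $g(-\nu)=e^{\beta\nu}g(\nu)$.
Recall that $\cL_*(\rho)=0$, and that the dissipative part of $\cL$ commutes with the first term and is selfadjoint w.r.t.\
$\langle\cdot,\cdot\rangle_\rho$ (cf.~\cite{AHHH,KB}). The Dirichlet form is
\[
\cE(A):=-\re\langle A,\cL(A)\rangle_\rho=\tfrac12\sum_{V,\nu}g(\nu)\big\|[V_\nu,A]\big\|_\rho^2 .
\]
Let $\cI(A):=\sum_x\cI^\rho_x(A)$, and let $dU$ be the normalized Haar measure on the closure of the group $\{e^{iuH}\mid u\in\R\}$.
Different frequencies $\nu$ give different characters of this group, so
$\int\cI(UAU^*)\,dU=\sum_{V,\nu}\|[V_\nu,A]\|_\rho^2$. If $g_-$ and $g_+$ are the minimum and maximum of $g$ on $[-2F(0),2F(0)]$, we get
\begin{equation}
\label{compare}
\frac{g_-}{2}\int\cI(UAU^*)\,dU\;\leq\;\cE(A)\;\leq\;\frac{g_+}{2}\int\cI(UAU^*)\,dU .
\end{equation}

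\begin{Definition}
An {\bf encoder} is a channel $\cC$ from one qubit to the lattice, and a {\bf decoder} is a channel $\cD$ in the opposite direction.
Their {\bf fidelity} at time $t$, and the {\bf free energy} of the encoder, are
\[
f(t):=\int\Tr\big(\psi\,\cD e^{t\cL_*}\cC(\psi)\big)\,d\psi\qquad\hbox{and}\qquad
\Delta:=\int D\big(\cC(\psi)\,\|\,\rho\big)\,d\psi .
\]
Here $d\psi$ is the uniform distribution on pure qubit states, and $D(\mu\|\rho):=\Tr\mu(\log\mu-\log\rho)$.
\end{Definition}
No locality is required of $\cC$ or $\cD$, and they may depend on $t$. The value $f=2/3$ is what one obtains by measuring the qubit and storing the
outcome in a perfect classical memory.

A {\it thermal encoding} (cf.~\cite{AHHH}) is given by two anticommuting selfadjoint unitaries $\sigma_1,\sigma_3\in\fA$ which commute with $H$.
Put $\sigma_2:=i\sigma_1\sigma_3$. The qubit state with Bloch vector $n$ is encoded as $(\1+\sum_in_i\sigma_i)\rho$, and the decoder
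restricts a state to the algebra generated by the $\sigma_i$. Then $\Delta=\log2$, and by the spectral theorem
\begin{equation}
\label{thermal}
f(t)=\frac12+\frac16\sum_{i=1}^3\langle\sigma_i,e^{t\cL}\sigma_i\rangle_\rho\;\geq\;1-\frac t6\sum_{i=1}^3\cE(\sigma_i).
\end{equation}

\section{A Self-Correcting Memory}
\label{Memory}

In this section $q=2$. Fix $d\in\{1,2\}$ and $s,\theta>0$ with $s+\theta<d/2$, and choose an integer $a\geq12$ such that
\begin{equation}
\label{choosea}
6\,a^{2(s+\theta)/d}\leq a .
\end{equation}
Put $L_j:=a^{2j/d}$, and let $\Lambda$ be a cube of side $L=L_n$, $n\geq1$. We partition it successively into cubes of sides $L_{n-1},\ldots,L_0=1$.
Those of side $L_j$ are the {\it blocks of level} $j$, and $\Lambda$ is the block of level $n$.
A block $B$ of level $j\geq1$ consists of $a^2$ blocks of level $j-1$. We label them in any way as
$B_{uv}$, $u,v\in\{1,\ldots,a\}$, and call $u$ the row.

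\subsection{Readouts and the Hamiltonian.}

The majority of three commuting selfadjoint unitaries is the selfadjoint unitary
$\frac12(R_1+R_2+R_3-R_1R_2R_3)$. For each block we define a random {\it $Z$-readout} $R$ and a random {\it $X$-readout} $Q$.
For a single site they are $Z_x$ and $X_x$. For a block $B$ of level $j\geq1$ we proceed as follows, all choices being independent.
\begin{itemize}
\item In each row $u$ choose $v(u)$ uniformly, and multiply together a $Z$-readout of each $B_{uv(u)}$.
A $Z$-readout of $B$ is the majority of three independent products of this kind.
\item Choose one row $u$ uniformly, and multiply together an $X$-readout of each of $B_{u1},\ldots,B_{ua}$.
An $X$-readout of $B$ is the majority of three independent products of this kind.
\end{itemize}
Thus $Z$-readouts are functions of the $Z_x$, and $X$-readouts are functions of the $X_x$.
By induction, a readout of level $j$ uses a given qubit with probability at most $(3/a)^j$.

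\begin{Lemma}
\label{commute}
Every $Z$-readout of a block $B$ anticommutes with every $X$-readout of $B$. A product $RR'$ of two $Z$-readouts of $B$,
or a product $QQ'$ of two $X$-readouts of $B$, commutes with all readouts of all blocks of the same or higher level.
\end{Lemma}
\begin{proof}
The first claim holds for level $0$. In the recursive step, a product of the first kind and a product of the second kind have exactly
one block $B_{uv}$ in common, so they anticommute. The majority is an odd polynomial, hence the readouts of $B$ anticommute.
It follows that $RR'$ and $QQ'$ commute with all readouts of $B$, and they obviously commute with those of the other blocks of that level.
Readouts of higher levels are polynomials in these.
\end{proof}

Denote the mean readouts of $B$ by $M_B:=\EE R$ and $N_B:=\EE Q$. These are selfadjoint contractions. By independence, with
$\phi(m):=\frac12(3m-m^3)$, we have
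\begin{equation}
\label{recursion}
M_B=\phi\Big(\prod_u\frac1a\sum_vM_{B_{uv}}\Big),\qquad N_B=\phi\Big(\frac1a\sum_u\prod_vN_{B_{uv}}\Big).
\end{equation}
We put $H_B:=0$ for level $0$, and for a block of level $j\geq1$
\[
H_B:=\sum_{u,v}H_{B_{uv}}-L_j^\theta\big(M_B^2+N_B^2\big).
\]
Our Hamiltonian is $H:=H_\Lambda$.

To check the Assumption, write $M_B^2=\EE RR'$ and $N_B^2=\EE QQ'$ with independent readouts, and let $h_T$ collect
the contributions which use precisely the qubits in $T$. The $h_T$ commute by Lemma~\ref{commute}. The contributions of level $j$ have diameter at most $2L_j$,
and by (\ref{choosea}) those which use a given qubit have total norm at most
\[
4L_j^\theta(3/a)^j=4L_j^{-s}\big(3a^{2(s+\theta)/d-1}\big)^j\leq4\cdot2^{-j}L_j^{-s}.
\]
As $2L_j\geq r$ implies $3L_j\geq1+r$, and $s<1$, we obtain (\ref{decay}) with $F(r)=12(1+r)^{-s}$.
Note also that by Lemma~\ref{commute} every readout of $B$ commutes with $H_B$.

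\subsection{The Gibbs state.}

Let $\delta:=1/(12a^2)$. For a block $B$, let $\rho_B$ be the Gibbs state of $H_B$, and let $G_B$ be the joint spectral projection on which
$M_B^2\geq1-\delta$ and $N_B^2\geq1-\delta$. Define $\beta_0$ by $4^{a^2}e^{-\beta_0\delta/2}=1/2$.

\begin{Lemma}
\label{Peierls}
If $\beta\geq\beta_0$, then for each block $B$ of level $j$ we have
\[
\Tr\rho_B(\1-G_B)\leq4^{a^2}\exp\big(-\beta\delta L_j^\theta/2\big)\leq\tfrac12 .
\]
\end{Lemma}
\begin{proof}
For $j=0$ we have $G_B=\1$. Let $j\geq1$, assume the claim for level $j-1$, and abbreviate the index $B_{uv}$ to $uv$. Put
\[
\rho':=\bigotimes_{u,v}\rho_{uv},\qquad G':=\prod_{u,v}G_{uv},\qquad K:=2-M_B^2-N_B^2 .
\]
Then $\Tr\rho'G'\geq2^{-a^2}$, the operator $K$ commutes with $\rho'$, and $\rho_B$ is proportional to $\rho'\exp(-\beta L_j^\theta K)$.

On the range of $G'$, the pairs $(\sgn M_{uv},\sgn N_{uv})$ are the Pauli operators of $a^2$ qubits. They commute with $\rho'$, so these qubits
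are maximally mixed w.r.t.\ $\rho'G'$. Let $\Pi\leq G'$ be the projection onto their Shor code. This is the subspace on which
$\sgn M_{uv}$ does not depend on $v$, for each $u$, and $\prod_v\sgn N_{uv}$ does not depend on $u$.
These are $a^2-1$ independent commuting Pauli constraints, hence $\Tr\rho'\Pi\geq4^{-a^2}$.

On the range of $\Pi$ there are no cancellations in the sums in (\ref{recursion}), so both arguments of $\phi$ have modulus at least
$(1-\delta)^{a/2}\geq1-a\delta$. The function $\phi$ is odd and increasing on $[-1,1]$, and $\phi(1-y)\geq1-\frac32y^2$ for $y\geq0$.
Thus the range of $\Pi$ lies in the joint spectral subspace where $M_B^2$ and $N_B^2$ are at least $1-3a^2\delta^2=1-\delta/4$, and there $K\leq\delta/2$.
On the other hand, $K\geq\delta$ on the range of $\1-G_B$. Therefore
\[
\Tr\rho_B(\1-G_B)=\frac{\Tr\rho'e^{-\beta L_j^\theta K}(\1-G_B)}{\Tr\rho'e^{-\beta L_j^\theta K}}
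\leq\frac{e^{-\beta\delta L_j^\theta}}{4^{-a^2}e^{-\beta\delta L_j^\theta/2}},
\]
which is the claim.
\end{proof}

\subsection{Existence of a long-lived qubit.}

\begin{Theorem}
\label{Exist}
Let $d\in\{1,2\}$ and $s,\theta>0$ with $s+\theta<d/2$. The Hamiltonians above satisfy the Assumption with $F(r)=12(1+r)^{-s}$.
For each $\beta\geq\beta_0$ they have a thermal encoding with
\[
f(t)\geq1-C\,t\,L^d\exp\big(-\beta\delta L^\theta/2\big)\qquad\hbox{for all}\quad t\geq0,
\]
where $C$, $\delta$ and $\beta_0$ do not depend on $L$ or $t$.
\end{Theorem}
\begin{proof}
Write $M,N,G$ for $M_\Lambda,N_\Lambda,G_\Lambda$. Fix one $Z$-readout $R_0$ and one $X$-readout $Q_0$ of $\Lambda$, and with the convention $\sgn0=1$ put
\[
\sigma_3:=R_0\sgn(R_0M),\qquad\sigma_1:=Q_0\sgn(Q_0N).
\]
By Lemma~\ref{commute}, the selfadjoint operators $R_0M$ and $Q_0N$ commute with all readouts of $\Lambda$, and these commute with $H$.
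Hence $\sigma_1$ and $\sigma_3$ are anticommuting selfadjoint unitaries which commute with $H$.

Now $\sigma_3$ and $M$ are functions of the $Z_x$, and $\sigma_3=\sgn M$ wherever $M\neq0$. Flipping one spin changes $M$ by at most
$2(3/a)^n\leq1/2$, so it does not change $\sigma_3$ at any configuration with $M^2\geq1-\delta$. Thus for each Pauli matrix $V$ at any site,
\[
[V,\sigma_3]^*[V,\sigma_3]\leq4(\1-G),\qquad\hbox{hence}\qquad\big\|[V,\sigma_3]\big\|_\rho^2\leq4\Tr\rho(\1-G).
\]
The same holds for $\sigma_1$. As $\sigma_3$ commutes with $\rho$, the Leibniz rule gives
$\|[V,\sigma_2]\|_\rho\leq\|[V,\sigma_1]\|_\rho+\|[V,\sigma_3]\|_\rho$. The $\sigma_i$ are invariant under the time evolution, so by (\ref{compare})
\[
\cE(\sigma_i)\leq\tfrac12g_+\,\cI(\sigma_i)\leq24\,g_+L^d\Tr\rho(\1-G).
\]
The result follows from (\ref{thermal}) and Lemma~\ref{Peierls}.
\end{proof}

\section{Few-Body Interactions}
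\label{Few}

In this section $\Lambda$ is any finite subset of $\Z^2$, which includes the case $d=1$. In addition to the Assumption, we suppose that
\begin{equation}
\label{kbody}
h_T=0\qquad\hbox{whenever}\quad|T|>k .
\end{equation}
Positive constants $C,c$ may change from line to line, and depend only on $q,k,F,\beta$ and $g$.
By a {\it term} we will mean a set $T$ with $h_T\neq0$.

\subsection{The random cluster decomposition.}

We use the decomposition of \cite{Ha}, which is of Edwards--Sokal type \cite{ES}. For each term put
\[
J_T:=\beta\|h_T\|,\qquad w_T:=e^{-\beta h_T}-e^{-2J_T},\qquad p_T:=w_Te^{\beta h_T}.
\]
Then
\begin{equation}
\label{pbounds}
1-e^{-J_T}\leq p_T\leq1-e^{-3J_T}\leq3J_T ,
\end{equation}
and $w_T$ is positive definite. The ratio of its largest to its smallest eigenvalue is at most
$(e^{3J_T}-1)/(e^{J_T}-1)\leq\kappa:=3e^{2\beta F(0)}$. For a set $\omega$ of terms, which we call the {\it open} terms, define
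\[
\pi_\omega:=\prod_{T\in\omega}p_T\prod_{T\notin\omega}(\1-p_T),\qquad\rho_\omega:=\pi_\omega\rho .
\]
Then $\sum_\omega\pi_\omega=\1$, and $\rho_\omega$ is a positive multiple of $\prod_{T\in\omega}w_T$.
On each joint eigenspace of the $h_T$, the map $\omega\mapsto\pi_\omega$ is a probability measure $\PP$ for which the terms are open independently,
with probabilities which satisfy (\ref{pbounds}). We denote these probabilities by $p_T$ as well.
Our estimates of $\PP$ and of its expectation $\EE$ will be uniform in the eigenspace.

Given $\omega$, two sites are {\it adjacent} if they lie in a common open term. We write $S^+$ for the union of $S$ with all open terms which meet $S$.
Let $\cP(S,\omega)$ be the least constant in the Poincar\'e inequality
\begin{equation}
\label{Poinc}
\min_{A'\in\fA_{S^c}}\|A-A'\|^2_{\rho_\omega}\leq\cP(S,\omega)\sum_{x\in S}\cI^{\rho_\omega}_x(A),\qquad A\in\fA .
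\end{equation}
By Lemma~\ref{LemPoinc} in the Appendix, we have the following estimate. If $S$ is partitioned into parts such that at most $N$ open terms meet more than one part, and each part
is met by at most $N'$ open terms, then
\begin{equation}
\label{cutbound}
\cP(S,\omega)\leq\kappa^{N+N'} .
\end{equation}

\subsection{A colouring of the lattice.}

Given $\omega$ and a colouring $\chi:\Lambda\to\{0,1\}$, a {\it component} is a maximal set of sites of one colour which is connected w.r.t.\ adjacency.
Our aim in this subsection is:

\begin{Proposition}
\label{Colour}
One can assign to each $\omega$ a colouring $\chi_\omega$, such that for all $x\in\Lambda$
\[
\EE\sum_{\Gamma:\ x\in\Gamma^+}\cP(\Gamma^+,\omega)\leq C,
\]
where $\Gamma$ ranges over the components of $\chi_\omega$.
\end{Proposition}

We start with the long terms. Given $r\geq1$, call a term {\it long} if its diameter exceeds $r$, and {\it short} otherwise.
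Let $W_0$ be the union of the open long terms, and put $W_1:=W_0^+$ and $W_2:=W_1^+$. Whether $x\in W_2$ is an increasing event, which depends only on
the terms meeting $U(x,2r)$. The open terms which meet $W_2$ fall into classes connected by overlaps, which we call {\it clusters}. Let $n_x$ be the number
of terms in the cluster which covers $x$, with $n_x:=0$ if there is none. The open short terms may well percolate, but the clusters do not:

\begin{Lemma}
\label{Clusters}
If $r$ is large enough, depending only on $k,F,\beta$, then $\EE(2\kappa)^{n_x}\leq e$ for all $x$.
\end{Lemma}
\begin{proof}
Call a family of terms a {\it bundle} if it has exactly one long member, and every other member is joined to it by at most three overlaps within the family.
By the definition of $W_2$, each member of a cluster is joined to a long member by at most three overlaps. A breadth first search from the long members therefore
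partitions each cluster into bundles. Give a bundle $\mathfrak b$ the weight $z(\mathfrak b):=\prod_{T\in\mathfrak b}2\kappa p_T$, and let $|\mathfrak b|$ be the number of
sites it covers. Summing over the possible clusters, we see that $\EE(2\kappa)^{n_x}$ is at most one plus the total weight of the connected
collections of bundles which cover $x$. By Lemma~\ref{LemCount} it suffices to prove
\begin{equation}
\label{KP}
\sum_{\mathfrak b\ {\rm covering}\ y}z(\mathfrak b)\,e^{|\mathfrak b|}\leq1\qquad\hbox{for all}\quad y\in\Lambda .
\end{equation}
For this, give a short term the weight $2\kappa e^kp_T$, and a long term the weight $2\kappa e^kp_T/F(r)$.
By (\ref{decay}) and (\ref{pbounds}), the terms containing any one site have total weight at most $6\beta\kappa e^k(F(0)+1)$, for every $r$.
In a bundle covering $y$, each member is reached from $y$ by a chain of at most seven terms, and exactly one member is long.
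So the left hand side of (\ref{KP}) is at most $F(r)\Theta_7$, where $\Theta_7$ is as in Lemma~\ref{LemCount} for these weights.
By that lemma $\Theta_7$ is bounded independently of $r$, and $F(r)\to0$.
\end{proof}

Fix such an $r$. A {\it bridge} is a sequence of sites in which consecutive sites lie in a common open short term, and all sites except possibly
the first and the last are in $W_2$. If a bridge starting at $x$ has diameter at least $m>r$, then its terms all meet $W_2$ and belong to one cluster, so $n_x\geq m/r$.
Hence
\begin{equation}
\label{bridge}
\PP\big(\hbox{a bridge of diameter $\geq m$ starts at $x$}\big)\leq e\,2^{-m/r}\qquad\hbox{for}\quad m>r .
\end{equation}
Choose $r_1>2r$ so large that $\sum_{y\in\Z^2,\,|y-v|>r_1}e\,2^{-|y-v|/(2r)}\leq1/2$ for all $v\in\R^2$.
Let $b\geq r_1+10$ be an integer to be fixed below, and put $\ell:=b^2$. Call a point $v\in\R^2$ {\it clean} if
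\begin{itemize}
\item[(i)] no open term meets $U(v,r_1)$, and
\item[(ii)] no bridge of diameter at most $b$ has endpoints $y,y'$ with $r_1<|y-v|\leq2|y-y'|$.
\end{itemize}
Both events are decreasing, and they depend only on the terms which meet $U(v,4b)$. By (\ref{pbounds}), (\ref{bridge}) and Harris' inequality
(decreasing events are positively correlated, cf.~\cite{Gr}),
\[
\PP(v\hbox{ is clean})\geq p_0:=\tfrac12\exp\big(-3\beta F(0)(2r_1+1)^2\big),
\]
and $p_0$ does not depend on $b$.

For a grid point $z\in\ell\Z^2$, its {\it candidates} are the points of $z+10b\Z^2$ in $U(z,\ell/100)$. Let $v_z$ be the first clean candidate
in lexicographic order, or $v_z:=z$ if there is none. Joining $v_z$ to $v_{z'}$ for neighbouring grid points $z,z'$, we obtain a slightly distorted chessboard.
We give its tiles alternately the colours $0$ and $1$, and assign each site to a tile containing it. The tiles are convex, have diameter less than $2\ell$, and their sides
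are within two degrees of the coordinate directions. Hence:
\begin{equation}
\label{corner}
\parbox{0.84\textwidth}{if $y,y'$ are in different tiles of the same colour and $|y-y'|\leq b$, then these tiles are diagonally opposite at a corner $v$,
and $|y-v|\leq2|y-y'|$.}
\end{equation}
We can now define the colouring:
\[
\chi_\omega(x):=\begin{cases}1&\hbox{if } x\in W_1,\\ 0&\hbox{if } x\in W_2\backslash W_1,\\ \hbox{the colour of the tile of $x$}&\hbox{if } x\notin W_2.\end{cases}
\]
The set $W_2\backslash W_1$ is the moat. Any site outside $W_1$ which is adjacent to $W_1$ lies in it. Thus each component is either contained in $W_1$, in which case we call it {\it inner},
or it is disjoint from $W_1$, and we call it {\it outer}.

\begin{Lemma}
\label{Outer}
If $b$ is large enough, depending only on $k,F,\beta$, then for all $x$ and $m$
\[
\PP\big(x\hbox{ lies in an outer component with at least $m$ sites}\big)\leq Ce^{-cm}.
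\]
\end{Lemma}
\begin{proof}
We will use Finner's inequality \cite{Fi}: if events $E_i$ are determined by independent variables, and each variable enters at most $k'$ of the events,
then $\PP(\bigcap_iE_i)\leq\prod_i\PP(E_i)^{1/k'}$.

Call a grid point $z$ {\it good} if it has a clean candidate, and no bridge of diameter greater than $b$ starts in $U(z,20\ell)$. Otherwise call it {\it bad}.
The balls $U(v,4b)$ around the candidates are disjoint, so a term meets at most $k$ of them. If $N_b$ is the number of candidates, then Finner's inequality
and (\ref{bridge}) give
\[
\PP(z\hbox{ is bad})\leq\eta_b:=(1-p_0)^{N_b/k}+(41\ell)^2e\,2^{-b/r},
\]
and $\eta_b\to0$ as $b\to\infty$. A bridge can be stopped as soon as its diameter exceeds $b$, so whether $z$ is good depends only on the terms meeting $U(z,22\ell)$.
A term thus enters at most $2500k$ of these events. Hence $j$ given grid points are all bad with probability at most $\eta_b^{\,j/(2500k)}$.

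We claim that if $x$ is in an outer component $\Gamma$, and all grid points in $U(x,10\ell)$ are good, then $\Gamma\subseteq U(x,3\ell)$.
If not, take a path of adjacent sites in $\Gamma$ from $x$ up to its first site outside $U(x,3\ell)$. It uses only short terms, as $\Gamma\cap W_0=\emptyset$.
Break it at each of its sites outside $W_2$. The pieces are bridges, hence have diameter at most $b$. The break points all lie in tiles with the colour of $\Gamma$.
Suppose that two consecutive break points $y,y'$ lie in different tiles. The corner $v$ from (\ref{corner}) belongs to a grid point in $U(x,10\ell)$, so it is clean.
As $y$ lies in an open term, (i) gives $|y-v|>r_1$, and this contradicts (ii). Thus all break points lie in one tile, and the path has diameter less than
$2\ell+2b<3\ell$. This contradiction proves the claim.

Now let $x\in\Gamma$, where $\Gamma$ is outer and has at least $m>(13\ell)^2$ sites. Then $\Gamma$ is not contained in any ball of radius $3\ell$, so by the claim each of its sites is
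within $10\ell$ of a bad grid point. There are at least $j:=\lceil m/(21\ell)^2\rceil$ of these bad points, they are connected by steps of length at most $21\ell$, and
one of them is in $U(x,10\ell)$. The number of sets of $j$ grid points with the last two properties is at most $C_0^j$ for an absolute constant $C_0$.
We fix $b$ such that $C_0\,\eta_b^{1/(2500k)}\leq1/2$, and the probability in question is then at most $2^{-j}$.
\end{proof}

\noindent{\em Proof of Proposition~\ref{Colour}:}
Let $\Gamma$ be inner and $x\in\Gamma^+$. Then $\Gamma^+$ is a connected subset of $W_2$, so all open terms meeting it belong to the cluster covering $x$.
By (\ref{cutbound}) with one part, $\cP(\Gamma^+,\omega)\leq\kappa^{n_x}$. There are at most $kn_x$ such components, so together they contribute at most
$k(2\kappa)^{n_x}$. This has bounded expectation by Lemma~\ref{Clusters}.

Let $\Gamma$ be outer and put $S:=\Gamma^+$. As $\Gamma\cap W_1=\emptyset$, we have $S\cap W_0=\emptyset$. Hence all open terms meeting $S$ are short, and $|S|\leq(2r+1)^2|\Gamma|$.
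A site belongs to at most $n_r:=2^{(2r+1)^2}$ short terms. Partition $S$ by a square grid of mesh $m:=\lceil|S|^{1/3}\rceil$.
On average over the integer translates of the grid, at most $2rn_r|S|/m$ open terms meet more than one part, and each part is met by at most $n_rm^2$ open terms.
Thus by (\ref{cutbound})
\[
\cP(\Gamma^+,\omega)\leq\exp\big(C|\Gamma|^{2/3}\big).
\]
If $x\in\Gamma^+$, then $\Gamma$ contains a site of $U(x,r)$. By Lemma~\ref{Outer} the expected contribution of the outer components is therefore at most
$C\sum_{j\geq1}\exp(Cj^{2/3}-cj)<\infty$.\hfill$\rule{2mm}{2mm}$

\subsection{The cloning channel.}

Fix $\omega$ and a component $\Gamma$. Let $\fM_\Gamma$ be the *-algebra generated by $\fA_\Gamma$ and by the $w_T$ of the open terms which meet $\Gamma$, and let
$w_\Gamma$ be the product of these $w_T$. The commutant of $\fM_\Gamma$ satisfies
\begin{equation}
\label{sandwich}
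\fA_{(\Gamma^+)^c}\subseteq\fM_\Gamma'\subseteq\fA_{\Gamma^c} .
\end{equation}
Let $P_\Gamma$ be the average over conjugations by the unitaries of $\fM_\Gamma$. Then $P_\Gamma(w_\Gamma)$ is a positive invertible element of the centre of $\fM_\Gamma$, and
\[
E_\Gamma(A):=P_\Gamma\big(w_\Gamma^{1/2}Aw_\Gamma^{1/2}\big)\,P_\Gamma(w_\Gamma)^{-1}
\]
is a unital completely positive map onto $\fM_\Gamma'$, with Kraus operators in $\fM_\Gamma$. As $\rho_\omega=w_\Gamma w'$ with $w'\in\fM_\Gamma'$, we have for $A'\in\fM_\Gamma'$
\[
\langle A',E_\Gamma(A)\rangle_{\rho_\omega}=\Tr\big(w'A'^*P_\Gamma(w_\Gamma^{1/2}Aw_\Gamma^{1/2})\big)=\langle A',A\rangle_{\rho_\omega}.
\]
Thus $E_\Gamma$ is the orthogonal projection onto $\fM_\Gamma'$ w.r.t.\ $\langle\cdot,\cdot\rangle_{\rho_\omega}$, and it preserves $\rho_\omega$.

No open term meets two components of the same colour, so their algebras $\fM_\Gamma$ commute, and hence so do their maps $E_\Gamma$.
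Let $E^i_\omega$ be the product of the $E_\Gamma$ over the components of colour $i$. It is again an orthogonal projection, and by (\ref{sandwich}) its range lies in the
algebra of the sites of colour $1-i$. The ranges of $E^0_\omega$ and $E^1_\omega$ are therefore in different tensor factors, and
\[
\Xi(A\otimes A'):=\sum_\omega\pi_\omega^{1/2}\,E^0_\omega(A)\,E^1_\omega(A')\,\pi_\omega^{1/2}
\]
is a unital completely positive map $\fA\otimes\fA\to\fA$. In words, we measure $\omega$, hand the two colours to two parties, and let each party regenerate the missing sites
at equilibrium. The two marginals of $\Xi$ are
\[
\Phi^i(A):=\sum_\omega\pi_\omega^{1/2}E^i_\omega(A)\,\pi_\omega^{1/2},\qquad\hbox{and}\qquad\Phi^i_*(\rho)=\sum_\omega\rho_\omega=\rho .
\]

\begin{Proposition}
\label{Clone}
For $i=0,1$ and all $A\in\fA$ we have $\re\langle A,A-\Phi^i(A)\rangle_\rho\leq C\,\cI(A)$.
\end{Proposition}
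\begin{proof}
Put $\xi:=A\rho^{1/2}$, and consider in the direct sum over $\omega$ of Hilbert--Schmidt spaces the vectors
\[
\xi_1:=\big(\pi_\omega^{1/2}\xi\big)_\omega,\qquad\xi_2:=\big(\xi\pi_\omega^{1/2}\big)_\omega=\big(A\rho_\omega^{1/2}\big)_\omega,\qquad
\xi_3:=\big(E^i_\omega(A)\rho_\omega^{1/2}\big)_\omega .
\]
Then $\|\xi_1\|=\|\xi_2\|=\|A\|_\rho$ and $\langle A,\Phi^i(A)\rangle_\rho=\langle\xi_1,\xi_3\rangle$, and $\xi_3$ is an orthogonal projection of $\xi_2$. Hence
\begin{equation}
\label{twoerrors}
\re\langle A,A-\Phi^i(A)\rangle_\rho=\tfrac12\|\xi_1-\xi_3\|^2+\tfrac12\|\xi_2-\xi_3\|^2\leq\|\xi_1-\xi_2\|^2+\tfrac32\|\xi_2-\xi_3\|^2 .
\end{equation}

We begin with the second term. As the $E_\Gamma$ of one colour are commuting orthogonal projections, (\ref{sandwich}) and (\ref{Poinc}) give
\begin{eqnarray*}
\|\xi_2-\xi_3\|^2&\leq&\sum_\omega\sum_\Gamma\|A-E_\Gamma(A)\|_{\rho_\omega}^2
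\;\leq\;\sum_\omega\sum_\Gamma\cP(\Gamma^+,\omega)\sum_{x\in\Gamma^+}\cI_x^{\rho_\omega}(A)\\[1mm]
&=&\sum_{x,j}\Tr\big(\rho\,\Omega_x\,[V_{x,j},A]^*[V_{x,j},A]\big),\qquad
\Omega_x:=\sum_\omega\pi_\omega\sum_{\Gamma:\ x\in\Gamma^+}\cP(\Gamma^+,\omega).
\end{eqnarray*}
The operator $\Omega_x$ commutes with $\rho$, and its eigenvalues are the expectations in Proposition~\ref{Colour}. So $\rho\,\Omega_x\leq C\rho$, and
$\|\xi_2-\xi_3\|^2\leq C\,\cI(A)$.

For the first term, decompose $\xi$ into blocks $\xi_{\lambda\lambda'}$ w.r.t.\ the joint eigenspaces of the $h_T$. Then
\[
\|\xi_1-\xi_2\|^2=\sum_{\lambda,\lambda'}\|\xi_{\lambda\lambda'}\|_2^2\sum_\omega\big(\pi_\omega(\lambda)^{1/2}-\pi_\omega(\lambda')^{1/2}\big)^2 .
\]
The inner sum is the squared Hellinger distance of two product measures, which is at most the sum of the squared distances of the factors.
Put $\hat h_T:=h_T/\|h_T\|$. By (\ref{pbounds}) we have $p_T\geq cJ_T$ and $1-p_T\geq c$, and moreover
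$|p_T(\lambda)-p_T(\lambda')|\leq J_T|\hat h_T(\lambda)-\hat h_T(\lambda')|$. So the factor of $T$ contributes at most $CJ_T|\hat h_T(\lambda)-\hat h_T(\lambda')|^2$, and
\[
\|\xi_1-\xi_2\|^2\leq C\sum_TJ_T\big\|[\hat h_T,\xi]\big\|_2^2=C\sum_TJ_T\big\|[\hat h_T,A]\big\|_\rho^2 .
\]
Expand $\hat h_T$ into at most $q^{2k}$ products of the $V_{x,j}$, $x\in T$, with coefficients of modulus at most one, and apply the Leibniz rule.
Left multiplication by $A'\in\fA_T$ has norm at most $\|A'\|$ w.r.t.\ $\|\cdot\|_\rho$. Right multiplication has norm at most
$\|\rho^{-1/2}A'\rho^{1/2}\|\leq e^{\beta kF(0)}\|A'\|$, because the terms of $H$ commute. Hence
$\|[\hat h_T,A]\|_\rho^2\leq C\sum_{x\in T}\cI^\rho_x(A)$. As $\sum_{T\ni x}J_T\leq\beta F(0)$, we get $\|\xi_1-\xi_2\|^2\leq C\,\cI(A)$, and the claim follows from (\ref{twoerrors}).
\end{proof}

\subsection{The bound on the lifetime.}

\begin{Theorem}
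\label{NoGo}
Let $\Lambda\subset\Z^2$ be finite, let $H$ satisfy the Assumption and $(\ref{kbody})$, and let $0<\beta<\infty$. Then for every encoder, every decoder and all $t>0$,
\[
f(t)\leq\frac23+C\Big(\frac\Delta t\Big)^{1/3},
\]
where $C$ depends only on $q,k,F,\beta$ and $g$. In particular, $f(t)\geq\frac23+\varepsilon$ implies $t\leq C\varepsilon^{-3}$ for a thermal encoding, and
$t\leq C\varepsilon^{-3}|\Lambda|$ for an arbitrary encoder.
\end{Theorem}
\begin{proof}
Replace $\Xi$ by its average over the time evolution,
\[
\overline\Xi(A\otimes A'):=\int U^*\,\Xi\big(UAU^*\otimes UA'U^*\big)\,U\,dU .
\]
Its marginals $\overline\Phi{}^i$ preserve $\rho$, and by Proposition~\ref{Clone} and (\ref{compare}) they satisfy
$\re\langle A,A-\overline\Phi{}^i(A)\rangle_\rho\leq C\,\cE(A)$.
For a pure qubit state $\psi$ and $u\in[0,t]$, put $\mu_u:=e^{u\cL_*}\cC(\psi)$ and $A_u:=\mu_u^{1/2}\rho^{-1/2}$.
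By Lemma~\ref{LemFid},
\[
\tfrac12\big\|\overline\Phi{}^i_*(\mu_u)-\mu_u\big\|_1\leq C\,\cE(A_u)^{1/2},\qquad i=0,1 .
\]

Consider the following channel from one qubit to $2^m$ qubits. Encode, and wait for a time $u$ chosen uniformly in $[0,t]$. Apply $\overline\Xi_*$, then apply it to each of the two
outputs, and so on for $m$ generations. Let each of the $2^m$ lattices evolve for the remaining time $t-u$, and decode it.
Just after the cloning, the state of each lattice is obtained from $\mu_u$ by $m$ of the maps $\overline\Phi{}^i_*$, so it is within trace distance $Cm\,\cE(A_u)^{1/2}$ of $\mu_u$.
By Lemma~\ref{LemEnt} and the Cauchy--Schwarz inequality, the mean of $\cE(A_u)^{1/2}$ over $u$ and $\psi$ is at most $\frac12(\Delta/t)^{1/2}$.
Thus each output qubit has average fidelity at least $f(t)-Cm(\Delta/t)^{1/2}$ with the input.

For any channel from one qubit to $N$ qubits, the mean over the outputs of their average fidelities is at most $\frac23+\frac1{3N}$.
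This is the optimal cloning bound of \cite{BEM}, applied to the symmetrization of the channel over rotations and permutations. Hence
\[
f(t)\leq\frac23+\frac{2^{-m}}3+Cm\Big(\frac\Delta t\Big)^{1/2}\qquad\hbox{for all integers}\quad m\geq0 .
\]
If $0<\Delta<t$ we take $m=\lceil\frac13\log_2(t/\Delta)\rceil$. If $\Delta\geq t$ we take $m=0$, and if $\Delta=0$ we let $m\to\infty$.
Finally, $\Delta=\log2$ for a thermal encoding, and in general $\Delta\leq\log\|\rho^{-1}\|\leq|\Lambda|(\log q+2\beta F(0))$.
\end{proof}

\section{Conclusions.}

We have shown that decaying interactions of bounded strength can make a quantum memory self-correcting in one and two dimensions.
Within the same class of commuting interactions, a bound on the number of sites per term forces every thermally encoded qubit to be lost in a bounded time,
and excludes a superpolynomial lifetime for every encoder.

The following questions are not settled by our results.
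\begin{itemize}
\item[(1)] Theorem~\ref{NoGo} uses commutativity for the random cluster decomposition. We have no proof for noncommuting few-body long range interactions.
\item[(2)] We do not know if the condition $s<d/2$ in Theorem~\ref{Exist} is optimal. Our Hamiltonians are not translation invariant, and we have not studied their stability
under perturbations.
\item[(3)] For encoders with extensive free energy our upper bound grows with $|\Lambda|$. It remains open whether such an encoder can really produce a growing lifetime.
\end{itemize}

\section{Appendix}

\begin{Lemma}
\label{LemCount}
Consider finitely many objects $o$, each with a weight $z(o)\geq0$ and covering a set of $|o|$ sites. The weight of a collection of distinct objects is the product of their weights.
Let $\Theta_m$ be the supremum over sites $x$ of the total weight of those collections, including the empty one, in which every member is reached from $x$ by a chain of at most $m$
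overlapping members. Then $\Theta_0=1$ and
\[
\Theta_{m+1}\leq\exp\Big(\sup_x\sum_{o\ {\rm covering}\ x}z(o)\,\Theta_m^{|o|}\Big).
\]
In particular, if $\sum_{o\ {\rm covering}\ x}z(o)e^{|o|}\leq1$ for all $x$, then $\Theta_m\leq e$ for all $m$.
\end{Lemma}
\begin{proof}
Take a collection counted in $\Theta_{m+1}$, and perform a breadth first search from the members which cover $x$. This assigns each other member to a pair $(o,y)$, where $o$ is a member covering
$x$ and $y$ is a site of $o$. The members assigned to $(o,y)$ form a collection counted in $\Theta_m$ for the site $y$. Hence the total weight is at most the product of
$1+z(o)\Theta_m^{|o|}$ over all $o$ covering $x$. The last statement follows by induction.
\end{proof}

\begin{Lemma}
\label{LemPoinc}
The constants $\cP(S,\omega)$ defined by $(\ref{Poinc})$ satisfy $(\ref{cutbound})$.
\end{Lemma}
\begin{proof}
We may normalize $\rho_\omega$ to be $\prod_{T\in\omega}w_T$. We need three facts.

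(a) $\cP(S,\omega)\leq\kappa\,\cP(S,\omega\backslash\{T\})$. This is the perturbation argument of Holley and Stroock \cite{HS}. As the factors commute, $\rho_\omega$ lies between
$\lambda\rho_{\omega\backslash\{T\}}$ and $\kappa\lambda\rho_{\omega\backslash\{T\}}$ for some $\lambda>0$, and each squared norm in (\ref{Poinc}) is monotone and homogeneous in $\rho_\omega$.

(b) If $S$ is the disjoint union of sets $S_i$, and no open term meets two of them, then $\cP(S,\omega)\leq\max_i\cP(S_i,\omega)$.
To see this, let $w_i$ be the product of the $w_T$ over the open terms meeting $S_i$, and $v_i:=\Tr_{S_i}w_i$. The other factors of $\rho_\omega$ lie in $\fA_{S_i^c}$, so the orthogonal
projection onto $\fA_{S_i^c}$ w.r.t.\ $\langle\cdot,\cdot\rangle_{\rho_\omega}$ is
\[
\Pi_i(A)=\Tr_{S_i}(Aw_i)\,v_i^{-1}.
\]
For $j\neq i$, the operator $w_j$ commutes with $w_i$ and with $\fA_{S_i}$. Hence $v_i$ lies in $\fA_{S_j^c}$ and commutes with $w_j$ and $v_j$, and
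$\Pi_i\Pi_j(A)=\Tr_{S_i\cup S_j}(Aw_iw_j)v_i^{-1}v_j^{-1}=\Pi_j\Pi_i(A)$. So $\prod_i\Pi_i$ is the orthogonal projection onto $\fA_{S^c}$, and (b) follows from
$1-\prod_i\Pi_i\leq\sum_i(1-\Pi_i)$.

(c) If no open term contains $x$, then $\cP(\{x\},\omega)\leq1$. Indeed $\rho_\omega$ then commutes with the $V_{x,j}$. The map $A\mapsto A':=q^{-2}\sum_jV_{x,j}AV_{x,j}$ is the normalized
partial trace over $x$, and expanding the squares gives $\cI^{\rho_\omega}_x(A)=2q^2\|A-A'\|^2_{\rho_\omega}$.

Now remove by (a) the open terms which meet more than one part, and pass to a single part by (b). Then remove by (a) the remaining open terms which meet this part, and use (b) and (c) for its sites.
\end{proof}

\begin{Lemma}
\label{LemFid}
Let $\Phi$ be a unital completely positive map on $\fA$ with $\Phi_*(\rho)=\rho$, let $\mu$ be a density matrix, and put $A:=\mu^{1/2}\rho^{-1/2}$. Then
\[
\tfrac12\|\Phi_*(\mu)-\mu\|_1\leq\big(2\re\langle A,A-\Phi(A)\rangle_\rho\big)^{1/2}.
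\]
\end{Lemma}
\begin{proof}
Write $\Phi(A)=\sum_jK_j^*AK_j$, and consider the row matrices $B_1:=(K_j\mu^{1/2})_j$ and $B_2:=(AK_j\rho^{1/2})_j$. Then $B_1B_1^*=\Phi_*(\mu)$ and $B_2B_2^*=A\rho A^*=\mu$,
so both have Hilbert--Schmidt norm one. Hence $\|\Phi_*(\mu)-\mu\|_1\leq2\|B_1-B_2\|_2$. The claim follows since $\Tr B_1^*B_2=\langle A,\Phi(A)\rangle_\rho$ and $\|A\|_\rho=1$.
\end{proof}

\begin{Lemma}
\label{LemEnt}
If $\mu_u:=e^{u\cL_*}(\mu_0)$ for a density matrix $\mu_0$, then
\[
\int_0^t\cE\big(\mu_u^{1/2}\rho^{-1/2}\big)\,du\leq\tfrac14D(\mu_0\|\rho).
\]
\end{Lemma}
\begin{proof}
This is a known regularity property of Davies generators (cf.~\cite{KT}), and we include the short calculation.
By continuity we may assume that $\mu_0$ is invertible, and then so is $\mu_u$. Let $\mu_u$ have eigenvalues $\lambda_i$, and take matrix elements in its eigenbasis. Then
\[
-\frac d{du}D(\mu_u\|\rho)=\sum_{V,\nu,i,j}g(\nu)\,|(V_\nu)_{ij}|^2\,\lambda_j\big(\log\lambda_j-\log\lambda_i-\beta\nu\big).
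\]
Symmetrize under $(\nu,i,j)\mapsto(-\nu,j,i)$, using $V_{-\nu}=V_\nu^*$ and $g(-\nu)=e^{\beta\nu}g(\nu)$, and apply the inequality $(y-y')(\log y-\log y')\geq4(\sqrt y-\sqrt{y'})^2$ with
$y=\lambda_j$ and $y'=e^{\beta\nu}\lambda_i$. This gives
\[
-\frac d{du}D(\mu_u\|\rho)\geq2\sum_{V,\nu}g(\nu)\big\|V_\nu\mu_u^{1/2}-e^{\beta\nu/2}\mu_u^{1/2}V_\nu\big\|_2^2=4\,\cE\big(\mu_u^{1/2}\rho^{-1/2}\big),
\]
where we used $\rho^{-1/2}V_\nu\rho^{1/2}=e^{\beta\nu/2}V_\nu$. Now integrate, and use $D(\mu_t\|\rho)\geq0$.
\end{proof}

\end{document}
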